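\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\bw}{\boldsymbol{\omega}}

\begin{document}

\title{Secrecy-Achieving Coding Against an Arbitrary Eavesdropper, and Fuzzy Extractors for All Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secret communication is studied when no statistical model of the eavesdropper is available. Secrecy is impossible if the eavesdropper can guess a word that the legitimate user might have received. It is shown that, against polynomial-time attacks, this is essentially the only obstruction, assuming indistinguishability obfuscation and lossy functions. One efficient scheme corrects any $t$ errors in an $n$-bit word, and is secure for every source and every side information with fuzzy min-entropy at least $n^{6/7+\epsilon}$. If the entropy is measured at radius $(1+\gamma)t$, then $n^{\epsilon}$ bits suffice. The result extends to every noise model with short sketches, and gives wire-tap codes at every rate below the capacity of the legitimate user. At the exact radius, it is also shown that black-box reductions cannot reach entropy $o(n^{2/3})$.
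\end{abstract}

\section{Introduction}

Hof and Shamai~\cite{HS} used polar codes~\cite{Arikan} to attain the secrecy capacity of symmetric and degraded wire-tap channels~\cite{Wyner}, under weak secrecy. They asked what can be done for a more general eavesdropper, and under a stronger notion of secrecy. Efficient schemes with strong secrecy, and schemes for non-degraded memoryless channels, are now known~\cite{MV,SV,BTV,GB}. These schemes spend random bits in order to exhaust the information that the eavesdropper collects. The designer therefore needs a model of the eavesdropper. Moreover, no positive rate is possible when the eavesdropper's channel is less noisy than that of the legitimate user~\cite{CK}. This happens, for example, when the legitimate user suffers $10\%$ errors and the eavesdropper suffers $30\%$ erasures.

Ishai, Korb, Lou and Sahai~\cite{IKLS} showed that a polynomial-time eavesdropper can be defeated even in this example. For memoryless channels, and under idealized obfuscation, it is enough that the eavesdropper cannot simulate the legitimate channel. Ishai, Jain, Lou, Sahai and Zhandry~\cite{IJLSZ} proved this for memoryless binary-input channels from indistinguishability obfuscation and injective pseudorandom generators. Their proof uses the product form of the eavesdropper's posterior distribution.

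The problem in which the posterior distribution is arbitrary is that of constructing a fuzzy extractor~\cite{DORS} for all sources. Fuller, Reyzin and Smith~\cite{FRS} identified the necessary condition: it should be unlikely that a guess of the eavesdropper falls within the error radius of the true word. The exponent of this probability is called the fuzzy min-entropy. They also showed that no information-theoretic scheme serves all the sources that meet this condition. A computational scheme follows from virtual grey-box obfuscation~\cite{BCKP}, which is not known to follow from standard assumptions. Other constructions restrict the source~\cite{DORS,CFPRS}, or rest on assumptions made for this purpose~\cite{GZ}. We know of no earlier construction for all sources from standard assumptions, even when the fuzzy min-entropy is linear in the block length.

Such a construction is given in this paper (Theorem~\ref{thm:main}). It assumes indistinguishability obfuscation and lossy functions, both with polynomial security. The source need not be memoryless, efficiently samplable, or known to the designer, and the eavesdropper may process its side information with unbounded resources. The encoder takes many short random sketches of its word. It then publishes an obfuscated program that releases a key to any word that agrees with all the sketches. The idea of obfuscating a proximity test is taken from~\cite{BCKP,IKLS}, and the idea of sampling before locking is taken from~\cite{CFPRS}.

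The proof has two new steps. First, every source can be reweighted, at a small cost in entropy, so that its sketches are dominated by independent ones. This step is related to the pinning lemma~\cite{Montanari,RT} and to the decompositions of Austin~\cite{Austin}. Second, indistinguishability obfuscation hides the conjunction of independent tests, each of which is unlikely to accept any fixed word, whatever their distribution is. As in~\cite{IJLSZ}, the program is replaced by a list decoder that is followed by a one-way check. Here the list decoder is a sequential decoder, in the sense of Wozencraft~\cite{Woz}, for a random tree code in which the true tests are planted. The planted path is extracted bit by bit, following Boyle, Chung and Pass~\cite{BCP}.

Section~\ref{sec:prelim} contains the model and the assumptions. The scheme is described and analyzed in Section~\ref{sec:scheme}, where it is also applied to Hamming noise and to wire-tap channels. Section~\ref{sec:barrier} shows that a polynomial amount of entropy is unavoidable for proofs of this kind. Open problems are listed in Section~\ref{sec:summary}.

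\section{Preliminaries}
\label{sec:prelim}

\subsection{The Communication Model}

Let $\mathcal X$ and $\mathcal Y$ be finite alphabets. The encoder holds a word $X\in\mathcal X^n$, the legitimate user holds a noisy version $y\in\mathcal Y^n$, and the eavesdropper holds side information $Z$. The encoder conveys a key $K\in\{0,1\}^\lambda$ by publishing a helper string $S$. Throughout, $\lambda=\lfloor n^a\rfloor$, where $0<a\le1$ is an arbitrary rational constant. A quantity is \emph{negligible} if it is $n^{-\omega(1)}$. Relative entropy $D(\cdot\|\cdot)$ is measured in nats, and $h_2$ is the binary entropy function in bits.

\begin{definition}[\textbf{Noise model}]
A noise model specifies, for each $n$, two disjoint sets of pairs in $\mathcal X^n\times\mathcal Y^n$, the \emph{near} pairs and the \emph{far} pairs. In a metric space, the model with radii $(t,t')$ declares a pair near if its distance is at most $t$, and far if its distance exceeds $t'$. The case $t'=t$ is the model with \emph{exact radius} $t$.
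\end{definition}

\begin{definition}[\textbf{Fuzzy min-entropy, after \cite{FRS}}]
A source is any sequence of joint distributions of $(X,Z)$, one for each $n$, where $Z$ takes values in a finite set of unrestricted size. Its fuzzy min-entropy is
\[
\Hf(X|Z)\triangleq-\log_2\E\Bigl[\max_{y\in\mathcal Y^n}\Pr\bigl((X,y)\text{ is not far}\mid Z\bigr)\Bigr].
\]
\end{definition}

\begin{definition}[\textbf{Reliable and secure schemes}]
A scheme consists of a randomized encoder $S=\Enc(x,K)$ and a decoder $\Dec(S,y)\in\{0,1\}^\lambda$, both running in polynomial time. It is \emph{reliable} if $\Pr(\Dec(\Enc(x,K),y)\ne K)$ is negligible, uniformly over the keys $K$ and the near pairs $(x,y)$.

An \emph{attack} assigns to each value $z$, in an arbitrary manner, a circuit $A_z$. The sizes of these circuits are bounded by one polynomial in $n$. The scheme is \emph{secure} for a source if
\[
\bigl|\Pr\bigl(A_Z(\Enc(X,K))=1\bigr)-\Pr\bigl(A_Z(\Enc(X,K'))=1\bigr)\bigr|
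\]
is negligible for every attack and every two sequences of keys $K,K'$. The randomness of the encoder is independent of $(X,Z)$.
\end{definition}

With a uniformly chosen key, such a scheme is a computational fuzzy extractor.

\begin{remark}[\textbf{On the necessity of fuzzy min-entropy}]
\label{rem:necessary}
The eavesdropper may run the decoder on its best guess of $y$. In a model with an exact radius, this recovers the key with probability at least $(1-o(1))2^{-\Hf(X|Z)}$. Hence $\Hf(X|Z)=\omega(\log n)$ is necessary for security, under any computational assumption.
\end{remark}

\subsection{Sketches}

\begin{definition}[\textbf{Sketch}]
A sketch of length $s_0=s_0(n)\ge1$ for a noise model is a pair of polynomial-time maps $h_0,\tau_0$ with the following property. For a uniformly random seed $r$ of polynomial length, $h_0(r,x)$ has $s_0$ bits, and the probability that $\tau_0(r,h_0(r,x),y)=1$ is at least $2/3$ for every near pair $(x,y)$ and at most $1/3$ for every far pair.
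\end{definition}

In other words, a sketch is an efficient one-way protocol with shared randomness that separates near pairs from far pairs. For binary words and Hamming radii $(t,t+\Delta)$, reading $x$ at $O(n^2/\Delta^2)$ random positions is a sketch, by Hoeffding's inequality. A sketch is not required to allow the recovery of $x$. It may therefore be much shorter than a syndrome.

\subsection{Cryptographic Assumptions}

Two sequences of distributions are \emph{indistinguishable} if every sequence of polynomial-size circuits separates them with a negligible advantage.

\begin{assumption}[\textbf{Indistinguishability obfuscation}]
\label{as:io}
There is a randomized polynomial-time map $\mathcal O$, run with security parameter $n$, that takes a circuit to a circuit computing the same function. If $C_n$ and $C_n'$ have the same polynomial size and compute the same function, then $\mathcal O(C_n)$ and $\mathcal O(C_n')$ are indistinguishable.
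\end{assumption}

\begin{assumption}[\textbf{Lossy functions}]
\label{as:lossy}
There are two indistinguishable, efficiently samplable distributions of circuits $f$ on $\{0,1\}^{8L}$, indexed by $L$. Under the first, $f$ is injective. Under the second, $f$ takes at most $2^L$ values.
\end{assumption}

Jain, Lin and Sahai~\cite{JLS} derive Assumption~\ref{as:io} from the subexponential hardness of learning parity with noise over large fields, of the decision linear problem in bilinear groups, and of pseudorandom generators in $\mathsf{NC}^0$ with polynomial stretch. Assumption~\ref{as:lossy} follows from the decision linear assumption~\cite{FGKRS}, and also from the decisional Diffie--Hellman assumption~\cite{PW}. It implies one-way functions, and hence pseudorandom generators with any polynomial stretch~\cite{HILL}.

Since the distinguishers are non-uniform, the negligible bound in Assumption~\ref{as:io} is uniform over all the equivalent pairs and all the distinguishers of given polynomial sizes.

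\section{The Proposed Scheme}
\label{sec:scheme}

\subsection{Encoding and Decoding}

Fix a sketch of length $s_0$. Take $18\lambda$ independent copies of it and decide by majority. This gives a sketch $(h,\tau)$ whose error probability is at most $e^{-\lambda}$. Its length is denoted by $s$, and the scheme uses it $L$ times, where
\begin{equation}
\label{eq:param}
s\triangleq18\lambda s_0,\qquad L\triangleq2\lambda s.
\end{equation}
Let $\mathcal R$ be its set of seeds and let $\Omega\triangleq\mathcal R\times\{0,1\}^s$. A \emph{sample} of $x$ is a pair $\omega=(r,h(r,x))\in\Omega$ with a uniformly random seed $r$. For $\bw=(\omega_1,\ldots,\omega_L)\in\Omega^L$, define the circuit
\[
T_{\bw,K}(y)\triangleq
\begin{cases}
K&\text{if }\tau(\omega_j,y)=1\text{ for all }1\le j\le L,\\
0^\lambda&\text{otherwise.}
\end{cases}
\]
Its input has $\ell\triangleq n\lceil\log_2|\mathcal Y|\rceil$ bits, and every $\ell$-bit string is read as some word in $\mathcal Y^n$. Let $T_0$ be the circuit whose output is always $0^\lambda$. All circuits are padded to a common size $\sigma(n)$ before they are obfuscated. The polynomial $\sigma$ is fixed in the proof of Lemma~\ref{lem:product}, and it depends neither on the source nor on the attack.

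The scheme operates as follows:
\begin{enumerate}
\item The encoder draws $L$ samples $\bw$ of $x$, with independent seeds.
\item The encoder publishes $S=\mathcal O(T_{\bw,K})$.
\item The decoder evaluates the circuit $S$ on $y$.
\end{enumerate}

\subsection{A Decoupling Property}

The samples of a random word are dependent. The next lemma removes most of this dependence by reweighting the source. It involves no computational assumption.

\begin{lemma}[\textbf{Decoupling of the samples}]
\label{lem:decouple}
For every distribution $\mu$ on $\mathcal X^n$ there is a distribution $\rho$, supported within the support of $\mu$, with the following properties:
\begin{enumerate}
\item Cost: $D(\rho\|\mu)\le3\lambda s^3$.
\item Domination: Let $P$ be the joint law of $L$ samples of one word $X\sim\rho$, and let $\nu$ be the law of a single sample. Then
\begin{equation}
\label{eq:dom}
P\bigl\{\bw:\ P(\bw)>2^{6L}\nu^{\otimes L}(\bw)\bigr\}\le(L+2)e^{-\lambda}.
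\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the uniform distribution on $\Omega$. Denote by $q_x$ the law of a sample of $x$, and let $q_\eta\triangleq\sum_x\eta(x)q_x$ for a distribution $\eta$. Then $q_\eta\le2^s\pi$ pointwise, so that $D(q_\eta\|\pi)\le s$. Set $\Lambda\triangleq(L+1)s$, and let $\rho$ maximize the continuous function
\[
F(\eta)\triangleq D(q_\eta\|\pi)-\frac1\Lambda D(\eta\|\mu)
\]
over the distributions on the support of $\mu$. Note that $\nu=q_\rho$. Since $F(\rho)\ge F(\mu)\ge0$, it follows that $D(\rho\|\mu)\le\Lambda s\le3\lambda s^3$. This is the first property.

For every $\eta$ that is supported within the support of $\rho$,
\begin{equation}
\label{eq:expand}
F(\eta)=D(q_\eta\|\nu)-\frac1\Lambda D(\eta\|\rho)+\sum_x\eta(x)\psi(x),
\end{equation}
where
\[
\psi(x)\triangleq\sum_\omega q_x(\omega)\ln\frac{\nu(\omega)}{\pi(\omega)}-\frac1\Lambda\ln\frac{\rho(x)}{\mu(x)}
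\]
is finite on the support of $\rho$. These distributions $\eta$ form a simplex, and the maximizer $\rho$ lies in its relative interior. Both relative entropies in~\eqref{eq:expand} have a zero derivative at $\eta=\rho$ along this simplex. The linear term must then have a zero derivative too, so $\psi$ is constant on the support of $\rho$. The inequality $F(\eta)\le F(\rho)$ now reads $D(q_\eta\|\nu)\le D(\eta\|\rho)/\Lambda$. In particular, for every set $\mathcal E\subseteq\mathcal X^n$,
\begin{equation}
\label{eq:stable}
\rho(\mathcal E)\ge e^{-\Lambda}\quad\Longrightarrow\quad D\bigl(q_{\rho(\cdot|\mathcal E)}\,\big\|\,\nu\bigr)\le1.
\end{equation}

Draw $X\sim\rho$ and its samples $\omega_1,\ldots,\omega_L$. Let $\mathcal E_j$ be the set of words that are consistent with the first $j$ samples, with $\mathcal E_0=\mathcal X^n$. Given the first $j-1$ samples, $X$ has the law $\rho(\cdot|\mathcal E_{j-1})$, and $\omega_j$ has the law $p_j\triangleq q_{\rho(\cdot|\mathcal E_{j-1})}$. Hence
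\[
\ln\frac{P(\bw)}{\nu^{\otimes L}(\bw)}=\sum_{j=1}^L\zeta_j,\qquad
\zeta_j\triangleq\ln\frac{p_j(\omega_j)}{\nu(\omega_j)}.
\]

Two exceptional events are removed. For fixed seeds, the possible sets $\mathcal E_L$ partition $\mathcal X^n$ into at most $2^{Ls}$ cells. Therefore
\[
\Pr\bigl(\rho(\mathcal E_L)<e^{-\Lambda}\bigr)\le2^{Ls}e^{-\Lambda}\le e^{-s}.
\]
Next, each $\omega_j$ has the marginal law $\nu$. The probability that $\nu(\omega_j)<e^{-s}\pi(\omega_j)$ for some $j$ is thus at most $Le^{-s}$. Outside these two events, $\rho(\mathcal E_{j-1})\ge e^{-\Lambda}$ and $\zeta_j\le2s$ for all $j$. Consequently $\zeta_j\le\xi_j$ there, where
\[
\xi_j\triangleq\min\{\zeta_j^+,2s\}\cdot\mathbf 1\{\rho(\mathcal E_{j-1})\ge e^{-\Lambda}\}.
\]

Since $(\ln v)^+\le v/e$, the conditional mean of the negative part of $\zeta_j$, given the previous samples, is at most $1/e$. By~\eqref{eq:stable}, the conditional mean of $\xi_j$ is then at most $1+1/e<3/2$. As $e^v\le1+2v$ on $[0,1]$,
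\[
\E\bigl[e^{\xi_j/(2s)}\bigm|\omega_1,\ldots,\omega_{j-1}\bigr]\le e^{3/(2s)}.
\]
Markov's inequality gives $\Pr(\sum_j\xi_j>4L)\le e^{-L/(2s)}=e^{-\lambda}$. Since $e^4<2^6$ and $s\ge\lambda$, the bound~\eqref{eq:dom} follows.
\end{proof}

\subsection{A Direct-Product Property of Obfuscation}

For a circuit $A$ and a key $K$, define
\begin{equation}
\label{eq:gap}
g(\bw)\triangleq\bigl|\Pr\bigl(A(\mathcal O(T_{\bw,K}))=1\bigr)-\Pr\bigl(A(\mathcal O(T_0))=1\bigr)\bigr|.
\end{equation}

\begin{lemma}[\textbf{Conjunctions of independent tests are hidden}]
\label{lem:product}
Let Assumptions~\ref{as:io} and~\ref{as:lossy} hold. Fix a polynomial bound on the size of $A$, and let $\delta=n^{-c}$ for a constant $c>0$. The following holds for all sufficiently large $n$ and for all $A$ and $K$. Let $\nu$ be any distribution on $\Omega$ such that
\begin{equation}
\label{eq:evasive}
\nu\{\omega:\ \tau(\omega,y)=1\}\le2^{-11}\quad\text{for all }y,
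\end{equation}
and let $P'$ be a measure on $\Omega^L$, of total mass at most $1$, such that $P'\le2^{6L}\nu^{\otimes L}$. Then $P'\{g\ge\delta\}<\delta$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for infinitely many $n$. After restricting $P'$, it may be assumed that $P'$ is supported on $\{g\ge\delta\}$ and has mass at least $\delta$. A distinguisher between injective and lossy functions is constructed in five steps.

\emph{1) Lists of samples.}
Let $M$ be the least power of two that is at least $2^{13}(\ell+8L)$. For each level $1\le j\le L$, draw a list $\omega_{j,1},\ldots,\omega_{j,M}$, where all the $LM$ entries are independent with law $\nu$. The lists are called \emph{good} if, for every $j$ and $y$, at most $2^{-10}M$ entries of the $j$-th list accept $y$. By~\eqref{eq:evasive}, the Chernoff bound and the union bound, the lists fail to be good with probability at most
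\[
L\,2^\ell\exp(-2^{-11}M/3)\le2^{-7L}.
\]

\emph{2) A tree code and its sequential decoder.}
Consider the complete $256$-ary tree of depth $L$. Its leaves are the strings in $\{0,1\}^{8L}$. Let $B\triangleq512(\ell+7L)$, and let $\varphi$ be a $B$-wise independent uniform map from the nodes to $\{1,\ldots,M\}$, independent of the lists. A random polynomial of degree less than $B$ over a sufficiently large binary field, with truncated values, is such a map. It has a circuit of polynomial size. A node $v$ at depth $j\ge1$ is given the label $\omega_{j,\varphi(v)}$.

On input $y$, the tree is searched in a fixed order as follows. The root is accepted. Every child of an accepted node is tested, and it is accepted if its label $\omega$ satisfies $\tau(\omega,y)=1$. The search is cut off after $B$ tests.

Fix good lists and a word $y$. The search evaluates $\varphi$ at no more than $B$ distinct nodes. Hence, given the previous outcomes, each test succeeds with probability at most $2^{-10}$. If the search is unfinished after $B$ tests, of which $k$ succeeded, then $256(k+1)>B$, and so $k\ge B/256$. This has probability at most
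\[
\binom{B}{B/256}2^{-10B/256}\le(e/4)^{B/256}\le2^{-\ell-7L}.
\]
Let $\Theta$ denote the lists together with $\varphi$. Call $\Theta$ \emph{good} if the search is completed for every $y$. By a union bound over $y$,
\begin{equation}
\label{eq:bad}
\Pr(\Theta\text{ is not good})\le2^{1-7L}.
\end{equation}

\emph{3) Equivalent circuits.}
For a leaf $u$, let $\bw(\Theta,u)$ be the sequence of labels on the path to $u$. Let $f$ be a circuit from Assumption~\ref{as:lossy}, let $w$ be a string of the length of its output, and let $1\le i\le8L$. The circuit $C_{\Theta,f,w,i}$ runs the search on its input $y$. It outputs $K$ if some accepted leaf $u'$ satisfies $f(u')=w$ and $u'_i=1$, and it outputs $0^\lambda$ otherwise.

The sizes of these circuits, and of the circuits $T_{\bw,K}$, are bounded by a polynomial that does not depend on $\nu$, $A$ or $\delta$. This polynomial is the padding size $\sigma(n)$.

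Suppose that $\Theta$ is good, $f$ is injective, and $w=f(u)$. Then $u$ is the only leaf that can cause the output $K$, and it is accepted exactly when all the labels on its path accept $y$. Hence $C_{\Theta,f,w,i}$ computes the same function as $T_{\bw(\Theta,u),K}$ if $u_i=1$, and the same function as $T_0$ if $u_i=0$.

\emph{4) Recovering the leaf.}
Define an algorithm $\mathcal I(\Theta,f,w)$ as follows. For each $i$, it estimates by sampling the probabilities that $A$ accepts $\mathcal O(C_{\Theta,f,w,i})$ and $\mathcal O(T_0)$. With polynomially many trials, all the estimates are accurate to within $\delta/8$, except with probability $2^{-n}$. The $i$-th output bit is $1$ if the two estimates differ by at least $\delta/2$, and is $0$ otherwise.

By Assumption~\ref{as:io}, for large $n$, replacing a circuit by an equivalent one changes the acceptance probability by less than $\delta/8$. Therefore, if $\Theta$ is good, $f$ is injective and $g(\bw(\Theta,u))\ge\delta$, then
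\begin{equation}
\label{eq:invert}
\Pr\bigl(\mathcal I(\Theta,f,f(u))=u\bigr)\ge1-2^{-n}.
\end{equation}

\emph{5) Passing to a lossy function.}
The lists at different levels are independent. Thus $\bw(\Theta,u)$ has the law $\nu^{\otimes L}$ for every fixed $u$. Define the measure
\[
W(\Theta,u)\triangleq\Pr(\Theta)\,2^{-8L}\,\frac{P'(\bw(\Theta,u))}{\nu^{\otimes L}(\bw(\Theta,u))}.
\]
Its total mass equals that of $P'$, and so lies in $[\delta,1]$. Moreover,
\begin{equation}
\label{eq:W}
W(\Theta,u)\le2^{-2L}\Pr(\Theta).
\end{equation}
Consider the quantity
\[
J\triangleq\sum_{\Theta,u}W(\Theta,u)\Pr\bigl(\mathcal I(\Theta,f,f(u))=u\bigr),
\]
where the probability is over $f$ and the coins of $\mathcal I$.

By~\eqref{eq:bad} and~\eqref{eq:W}, the pairs in which $\Theta$ is not good have mass at most $2^{1-L}$. Hence, by~\eqref{eq:invert}, $J\ge\delta/2$ when $f$ is injective and $n$ is large. When $f$ is lossy, fix $\Theta$, $f$ and the coins. The algorithm then has at most $2^L$ possible inputs, so it recovers at most $2^L$ leaves. By~\eqref{eq:W}, $J\le2^{-L}$ in this case.

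Consequently, for some fixed pair $(\Theta,u)$, the probabilities of the event $\mathcal I(\Theta,f,f(u))=u$ in the two cases differ by at least $\delta/2-2^{-L}$. With $\Theta$, $u$, $K$ and $A$ hard-wired, this event is tested by a polynomial-size circuit whose input is $f$. Since $L$ and $n$ are polynomially related, this contradicts Assumption~\ref{as:lossy}.
\end{proof}

\subsection{A Secrecy Achieving Property for Arbitrary Sources}

\begin{theorem}
\label{thm:main}
Let Assumptions~\ref{as:io} and~\ref{as:lossy} hold, and consider a noise model with a sketch of length $s_0$. The proposed scheme has the following properties:
\begin{enumerate}
\item Complexity: Encoding and decoding take polynomial time, and do not depend on the source.
\item Security: The scheme is secure for every source that satisfies
\begin{equation}
\label{eq:entropy}
\Hf(X|Z)\ge\lambda^5s_0^3.
\end{equation}
Moreover, for such a source and for every key, no attack separates the helper string from $\mathcal O(T_0)$ with a non-negligible advantage.
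\item Reliability: For every near pair and every key, the error probability is at most $Le^{-\lambda}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first property is clear from the construction. The other two are proved in three parts.

\subsection*{Part I: The words on which an attack succeeds}

It suffices to prove the claim about $\mathcal O(T_0)$, since this distribution does not depend on the key. Suppose that, for infinitely many $n$, an attack separates $\Enc(X,K)$ from $\mathcal O(T_0)$ with advantage at least $5\delta$, where $\delta=n^{-c}$. Let $\kappa\triangleq\lambda^5s_0^3$. By~\eqref{eq:entropy} and Markov's inequality,
\begin{equation}
\label{eq:goodz}
\max_y\Pr\bigl((X,y)\text{ is not far}\mid Z=z\bigr)\le2^{-\kappa/2},
\end{equation}
except on a set of values $z$ whose probability is at most $2^{-\kappa/2}\le\delta$. Hence there is a value $z$ that satisfies~\eqref{eq:goodz} and for which the conditional advantage is at least $4\delta$. Fix this value, and define $g$ by~\eqref{eq:gap} with $A=A_z$.

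Let $\mathcal B$ be the set of words $x$ for which the mean of $g$, over $L$ samples of $x$, is at least $3\delta$. Since $g\le1$, it follows that $\Pr(X\in\mathcal B\mid Z=z)\ge\delta$. Let $\mu$ be the law of $X$ given $Z=z$ and $X\in\mathcal B$. For large $n$ and all $y$,
\begin{equation}
\label{eq:mu}
\mu\{x:\ (x,y)\text{ is not far}\}\le2^{-\kappa/2}/\delta\le e^{-\kappa/4}.
\end{equation}

\subsection*{Part II: The secrecy analysis}

Apply Lemma~\ref{lem:decouple} to $\mu$, and let $\rho$, $P$ and $\nu$ be as in its statement. By data processing, every set $\mathcal E$ with $\mu(\mathcal E)>0$ satisfies
\[
\rho(\mathcal E)\ln\frac1{\mu(\mathcal E)}\le D(\rho\|\mu)+\ln2.
\]
A sample of $x$ accepts a far word with probability at most $e^{-\lambda}$. It follows from~\eqref{eq:param} and~\eqref{eq:mu} that, uniformly in $y$,
\[
\nu\{\omega:\ \tau(\omega,y)=1\}\le\frac{4(3\lambda s^3+1)}{\kappa}+e^{-\lambda}=O(1/\lambda).
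\]
Thus $\nu$ satisfies~\eqref{eq:evasive} for large $n$.

The distribution $\rho$ is supported within $\mathcal B$. The mean of $g$ under $P$ is therefore at least $3\delta$, and $P\{g\ge\delta\}\ge2\delta$. Let $P'$ be the restriction of $P$ to the set where $P\le2^{6L}\nu^{\otimes L}$. By~\eqref{eq:dom}, for large $n$,
\[
P'\{g\ge\delta\}\ge2\delta-(L+2)e^{-\lambda}\ge\delta.
\]
This contradicts Lemma~\ref{lem:product}.

\subsection*{Part III: The error probability}

If $(x,y)$ is near, each sample rejects $y$ with probability at most $e^{-\lambda}$. If none of the $L$ samples rejects it, the decoder outputs $K$.
\end{proof}

\begin{remark}[\textbf{On repeated use of a source}]
Given its seeds, a helper string depends on the encoded word through $Ls$ bits only. Suppose that $k$ further helper strings are produced, with fixed or independent keys, from words that are arbitrarily correlated with $(X,Z)$. Adding their samples to $Z$ lowers $\Hf(X|Z)$ by at most $kLs$. The key of $X$ thus remains secure if~\eqref{eq:entropy} holds with this margin.
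\end{remark}

\subsection{Secrecy Achieving Properties for Metric Noise}

Assumptions~\ref{as:io} and~\ref{as:lossy} are in force for the rest of this section.

\begin{corollary}[\textbf{A constant gap between the radii}]
\label{cor:lsh}
Suppose that an efficiently samplable and computable random hash function has collision probability at least $\alpha$ on near pairs and at most $\alpha-\beta$ on far pairs, where $\beta>0$ is a constant. Then, for every $\epsilon>0$, there is a reliable scheme that is secure for all sources with $\Hf(X|Z)\ge n^\epsilon$.
\end{corollary}

\begin{proof}
Replace the hash value by a random parity of its bits. The collision probabilities are then separated by at least $\beta/2$, so $O(\beta^{-2})$ independent copies form a sketch. Apply Theorem~\ref{thm:main} with $a<\epsilon/5$.
\end{proof}

Such locality-sensitive hash functions exist for the Hamming, $\ell_1$ and Euclidean metrics with radii $(t,(1+\gamma)t)$, for every constant $\gamma>0$~\cite{IM,DIIM}. For the Hamming metric the gap can be removed.

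\begin{corollary}[\textbf{Hamming noise with an exact radius}]
\label{cor:exact}
Let $0<\epsilon<1/7$, and consider binary words with any exact Hamming radius $t=t(n)$. There is a reliable scheme that is secure for all sources with $\Hf(X|Z)\ge n^{6/7+\epsilon}$.
\end{corollary}

\begin{proof}
Let $\Delta=\lceil n^{6/7}\rceil$. A ball of radius $t+\Delta$ is covered by at most $(n+1)^\Delta$ balls of radius $t$. With respect to the radii $(t,t+\Delta)$, the fuzzy min-entropy is therefore at least
\[
n^{6/7+\epsilon}-\Delta\log_2(n+1)\ge\tfrac12n^{6/7+\epsilon}
\]
for large $n$. This model has a sketch of length $s_0=O(n^2/\Delta^2)=O(n^{2/7})$. Hence~\eqref{eq:entropy} holds for $a<\epsilon/5$.
\end{proof}

Together with Remark~\ref{rem:necessary}, this determines exact thresholds. An example with erasures and global leakage follows.

\begin{corollary}[\textbf{Erasures with arbitrary leakage}]
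Fix $0<p<1/2$ and $2p<\theta\le1$. Let $X$ be uniform on $\{0,1\}^n$, with exact radius $pn$. The eavesdropper obtains any function of $X$ that has $\lfloor cn\rfloor$ output bits, and reads $\lfloor(1-\theta)n\rfloor$ adaptively chosen positions. Let
\[
c^*\triangleq\theta\bigl(1-h_2(p/\theta)\bigr).
\]
If $c<c^*$, one reliable scheme is secure against all such eavesdroppers. If $c>c^*$, no reliable scheme is.
\end{corollary}

\begin{proof}
Run the eavesdropper with a fixed string in place of the leaked bits. At least $\theta n$ bits of $X$ remain unread, and they are uniform and independent of its guess. The guess is thus within distance $pn$ of $X$ with probability at most $2^{-c^*n}$. A union bound over the strings gives $\Hf(X|Z)\ge(c^*-c)n$, and Corollary~\ref{cor:exact} applies.

Conversely, the words of length $\lceil\theta n\rceil$ have a covering code of radius $pn$ and size $2^{c^*n+o(n)}$. If $c>c^*$, the leaked function can name a codeword that covers the unread bits. The eavesdropper then holds a near word, and runs the decoder.
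\end{proof}

\subsection{Coding for the Wire-Tap Channel}

Let the legitimate user be served by a discrete memoryless channel $G$ with capacity $C(G)$, and fix a rational input distribution $P_X$. A pair of words is \emph{$\gamma$-typical} if every entry of its joint type is within $\gamma$ of $P_X(x)G(y|x)$.

The codes below have block length $m$. A codeword begins with a pilot $X$ of $n$ symbols, drawn independently from $P_X$. The eavesdropper receives the output $Z$ of an \emph{arbitrary} channel whose input is the pilot. It receives the other $m-n$ symbols without noise.

\begin{theorem}
\label{thm:wiretap}
Let Assumptions~\ref{as:io} and~\ref{as:lossy} hold, and fix $0<R<C(G)$ and $\gamma,\epsilon>0$. There are a constant $b>0$ and a sequence of polynomial-time codes, with pilot length $n=\lfloor m^b\rfloor$, that have the following properties:
\begin{enumerate}
\item Rate: The message has $\lfloor Rm\rfloor$ bits.
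\item Security: Suppose that no guess based on $Z$ is $2\gamma$-typical with the pilot with probability greater than $2^{-n^\epsilon}$. Then no attack separates the encodings of two messages with a non-negligible advantage. The code does not depend on the channel of the eavesdropper.
\item Reliability: The maximal error probability is negligible.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a pair near if it is $\gamma$-typical, and far if it is not $2\gamma$-typical. Estimating the joint type from a constant number of random positions is a sketch for this model. Take the scheme of Theorem~\ref{thm:main} with $a<\epsilon/5$.

The encoder sends the pilot, draws a uniform key $K$, and computes $S=\Enc(X,K)$. It masks the message with the output of a pseudorandom generator whose seed is $K$. It then sends $S$ and the masked message using a polynomial-time code for $G$, with rate in $(R,C(G))$ and a negligible maximal error probability. A concatenated code~\cite{Forney} can be used, and so can a polar code when $G$ is a binary-input symmetric channel. The length of $S$ is polynomial in $n$. For small $b$, the pilot and $S$ therefore take $o(m)$ channel uses, which gives the rate.

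The received pilot is near $X$ except with probability $e^{-\Omega(n)}$, so reliability follows from Theorem~\ref{thm:main}. For security, note that $\Hf(X|Z)\ge n^\epsilon$. By Theorem~\ref{thm:main}, applied to the worst key for each $n$, the string $S$ may be replaced by $\mathcal O(T_0)$. The key then appears only as the seed of the generator, so the mask may be replaced by a uniform string. The resulting view does not depend on the message.
\end{proof}

\section{A Limit on Black-Box Proofs at an Exact Radius}
\label{sec:barrier}

Corollary~\ref{cor:lsh} needs entropy $n^\epsilon$, whereas Corollary~\ref{cor:exact} needs a fixed power of $n$. It is now shown that such a power is unavoidable for black-box proofs, whatever scheme is used. The argument follows the method of simulatable attacks of Wichs~\cite{Wichs}, and treats advice in the spirit of presampling~\cite{Unruh}.

\subsection{Black-box reductions}

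A \emph{game} is an interaction with a fixed, possibly inefficient, challenger. The corresponding assumption states that no polynomial-size circuit wins with a non-negligible advantage. A \emph{reduction} is a polynomial-time player with access to a randomized oracle that attacks the scheme. It also receives polynomially many bits of advice, which may depend arbitrarily on the source and on the oracle. The proof of Theorem~\ref{thm:main} consists of reductions of this kind.

The following known bound is used~\cite{Woodruff,JKS}. A one-way protocol with shared randomness, which decides with error at most $1/3$ whether two $k$-bit words are at distance at most $k/2-\sqrt k$ or at least $k/2+\sqrt k$, must send $\Omega(k)$ bits.

\subsection{An attack that can be simulated}

\begin{theorem}
\label{thm:barrier}
Consider binary words with exact radius $t=\lfloor n/4\rfloor$, and let $\kappa$ be an integer with $\lambda\le\kappa=o(n^{2/3})$. Suppose that a scheme is reliable, and is secure for all sources with $\Hf\ge\kappa$. Fix a game and a reduction. For all large $n$ there are a source with $\Hf\ge\kappa$ and an oracle with the following properties:
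\begin{enumerate}
\item The oracle recovers a uniform key from the helper string with probability at least $1/2$.
\item For every advice, the oracle can be replaced by a polynomial-size circuit, with a negligible change in the probability that the reduction wins.
\end{enumerate}
Hence, if the reduction turns every such oracle into a non-negligible advantage in the game, then the corresponding assumption is false.
\end{theorem}

\begin{proof}
Let $\Delta=\lceil n^{2/3}\rceil$. Call a distance \emph{short} if it is at most $t$, and \emph{long} if it lies in $[t+\Delta,0.3n]$.

\subsection*{Part I: A test that recognizes the encoded word}

The procedure $\Test(S,x)$ computes $K'=\Dec(S,x)$. For each short or long distance, it draws $n$ uniform words at that distance from $x$. It accepts, and returns $K'$, if all the words at short distances decode to $K'$ and none of the words at long distances does.

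Let $X$ and $K$ be uniform. It is claimed that $\Test(\Enc(X,K),X)$ returns $K$, except with a negligible probability. The short distances are handled by reliability. For a long distance $d$, let $Z=X\oplus E$, where $E$ is uniform of weight $d$. Consider a guess $Z\oplus w$, where $w$ has weight $j$. It is within distance $t$ of $X$ only if $E$ and $w$ share at least $(j+\Delta)/2$ ones. This forces $j\ge\Delta$. The mean number of shared ones is at most $0.3j$, so by Hoeffding's inequality the event has probability at most $e^{-0.08\Delta}\le2^{-\kappa}$. The scheme is therefore secure for $(X,Z)$, and $Z$ decodes to $K$ with a negligible probability. Taking the worst $d$ for each $n$ makes this bound uniform in $d$, and proves the claim.

\subsection*{Part II: The test rarely accepts an independent word}

Fix any string $S$ and any key $K'$. Call $x$ \emph{separating} if the fraction of words that decode to $K'$ is at least $0.9$ at every short distance from $x$, and at most $0.1$ at every long distance. Suppose that a fraction $\beta>0$ of the words are separating.

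Two parties that hold $x$ and $y$ can then separate short distances from long ones. They share $\lceil10/\beta\rceil$ independent uniform isometries of the Hamming cube. The first party sends the index of the first isometry that maps $x$ to a separating word. The second party checks whether the image of $y$ decodes to $K'$. Given the image of $x$, the image of $y$ is uniform at the original distance from it. The error probability is thus at most $0.1+e^{-10}$, and $\log_2(1/\beta)+O(1)$ bits are sent.

Let $k=\lfloor(n/(40\Delta))^2\rfloor$ and $r=\lfloor n/(20k)\rfloor$, so that $r\sqrt k\ge\Delta$. Given two $k$-bit words, repeat each bit $r$ times, append $t-\lfloor rk/2\rfloor$ positions of disagreement, and complete the words to length $n$ with positions of agreement. Distances of at most $k/2-\sqrt k$ become short, and distances of at least $k/2+\sqrt k$ become long. Hence $\log_2(1/\beta)=\Omega(n^{2/3})$.

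If $x$ is separating for none of the $2^\lambda$ keys, then $\Test(S,x)$ accepts with probability at most $0.9^n$. Since $\lambda=o(n^{2/3})$, there is a number $\Gamma=\Omega(n^{2/3})$ such that, for every $S$ and a uniform $x$,
\begin{equation}
\label{eq:rare}
\Pr\bigl(\Test(S,x)\text{ accepts}\bigr)\le2^{-2\Gamma}.
\end{equation}

\subsection*{Part III: The source and the oracle}

Draw $N=2^{\kappa+4}$ independent uniform words $x_1,\ldots,x_N$. The source picks one of them uniformly, and there is no side information. A ball of radius $t$ holds at most a fraction $2^{-0.18n}$ of the cube. The probability that some ball contains $16$ of the words is thus at most $2^n(N2^{-0.18n})^{16}=o(1)$. Outside this event, $\Hf\ge\kappa$.

For $\mathcal J\subseteq\{1,\ldots,N\}$, the $\mathcal J$-oracle runs $\Test(S,x_i)$ for all $i\in\mathcal J$. It returns the key of the first test that accepts, or a failure symbol if there is none. The attack is the full oracle, in which $\mathcal J=\{1,\ldots,N\}$. By Part~I and~\eqref{eq:rare}, its success probability, averaged over the list, is $1-o(1)$. It is therefore at least $1/2$ for all but a vanishing fraction of the lists.

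\subsection*{Part IV: The simulation}

Let the polynomial $Q\ge n$ bound the running time of the reduction and the length of its advice. Fix an advice and a set $\mathcal J$, and play the game with the $\mathcal J$-oracle. The \emph{weight} of a word $x$ is the expected number of queries $S$ on which an independent run of $\Test(S,x)$ accepts. Call $x$ \emph{heavy} if its weight exceeds $2^{-\Gamma}$. By~\eqref{eq:rare}, at most a fraction $Q2^{-\Gamma}$ of the words are heavy. The set of heavy words depends on the list only through $(x_i)_{i\in\mathcal J}$.

Start with $\mathcal J=\emptyset$. As long as some $x_i$ with $i\notin\mathcal J$ is heavy, add its index to $\mathcal J$. For a fixed advice and a fixed sequence of $2Q$ distinct indices, the probability that each word is heavy with respect to its predecessors is at most $(Q2^{-\Gamma})^{2Q}$. The probability that the process lasts $2Q$ steps for some advice is therefore at most
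\[
2^{Q+1}\bigl(NQ2^{-\Gamma}\bigr)^{2Q}=o(1).
\]

Fix a list for which this does not happen, and which has the two properties of Part~III. For every advice, the process ends with $|\mathcal J|<2Q$, so the $\mathcal J$-oracle has a polynomial-size circuit. Couple the games with this oracle and with the full oracle. They agree until a test of some $x_i$ with $i\notin\mathcal J$ accepts. None of these words is heavy, so this has probability at most $N2^{-\Gamma}$, which is negligible.
\end{proof}

\section{Summary and Conclusions}
\label{sec:summary}

Under indistinguishability obfuscation and lossy functions, one efficient scheme is secure for every source and every eavesdropper that leave enough fuzzy min-entropy. The required amount is polynomial in the key length and in the sketch length of the noise model. On the wire-tap channel, the scheme supports every rate below the capacity of the legitimate user, with no statistical model of the eavesdropper. The secrecy is computational and conditional on the two assumptions. The running time is polynomial, but far from practical.

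The following questions are not settled here:
\begin{enumerate}
\item For Hamming noise with an exact radius, the least entropy exponent that black-box proofs can reach lies between $2/3$ and $6/7$. The value $2/3$ would follow if the dependence on $s_0$ in~\eqref{eq:entropy} were linear.
\item With a constant gap between the radii, entropy $n^\epsilon$ suffices, whereas only $\omega(\log n)$ is known to be necessary. Closing this gap presumably requires stronger hardness assumptions.
\item Obfuscation enters the secrecy analysis only through Lemma~\ref{lem:product}. Any simpler way of hiding conjunctions, in the sense of that lemma, would give fuzzy extractors for all sources from the same assumption.
\end{enumerate}

\end{document}
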